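# On the Lebesgue constants of hyperbolic crosses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge2$, let $\gamma_1,\dots,\gamma_d>0$, and let $L(X)$ be the Lebesgue constant of the Fourier partial sums over the hyperbolic cross $1\le\prod|n_j|^{\gamma_j}\le X$. Define $\sigma$ by $\sum_j\max(0,1-2\gamma_j\sigma)=1$, and let $r$ be the number of $j$ with $2\gamma_j\sigma=1$. We prove that
$$L(X)\asymp X^{\sigma}(\log X)^{r/2}$$
for every choice of weights. If $r\le1$, we obtain the asymptotic formula $L(X)\sim CX^\sigma(\log X)^{r/2}$ with an explicit $C>0$, together with the limit distribution of the Dirichlet kernel. This case includes equal weights in every dimension, and all weights in dimensions two and three.

## 1. Introduction

Let $e(t)=e^{2\pi it}$ and $\mathbb Z_*=\mathbb Z\setminus\{0\}$. Given $d\ge2$ and weights $0<\gamma_1\le\dots\le\gamma_d$, let
$$D_X(t):=\sum_{\substack{n\in\mathbb Z_*^d\\ |n_1|^{\gamma_1}\cdots|n_d|^{\gamma_d}\le X}}e(n\cdot t)\qquad(t\in\mathbb T^d=\mathbb R^d/\mathbb Z^d)\tag{1.1}$$
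be the Dirichlet kernel of the hyperbolic cross, and let
$$L(X):=\int_{\mathbb T^d}|D_X(t)|\,dt\tag{1.2}$$
be its Lebesgue constant. This is the norm of the partial sum operator $S_Xf=f*D_X$ on $C(\mathbb T^d)$. These sums have been a basic tool for approximating functions with a bounded mixed derivative since the work of K.I. Babenko [1].

Write $X=N^{\gamma_1+\dots+\gamma_d}$. In two dimensions É.S. Belinskii [2] and A.A. and V.A. Yudin [13] found the order $N^{1/2}$. The higher-dimensional problem was studied by Liflyand [9]; see also the survey [10]. The order $N^{(d-1)/2}$, which is that of spherical sums, came to be expected for all weights.

Recently Liflyand and Podkorytov [11] showed that this expectation is false: the exponent of $N$ can be arbitrarily larger than $(d-1)/2$. Their estimates are of power type, for some weights with a logarithmic factor, and their upper and lower bounds agree up to constants in many cases.

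Two problems remain. The first is to find the exact order for all weights, logarithms included. The second is to replace the order by an asymptotic formula. To our knowledge no such formula has been proved even for the cross $1\le|n_1n_2|\le X$. We solve the first problem completely, and the second for all weights outside a set of codimension two.

Throughout, $|m|$ is the maximum norm of a vector $m$, and implied constants may depend on the weights.

## 2. Statement of results

Let $\sigma>0$ be the unique solution of
$$\sum_{j=1}^d\max(0,\,1-2\gamma_j\sigma)=1,\tag{2.1}$$
and put
$$k=\#\{j:2\gamma_j\sigma<1\},\qquad r=\#\{j:2\gamma_j\sigma=1\}.$$
Then $k\ge2$. Equivalently,
$$\sigma=\max_{2\le j\le d}\frac{j-1}{2(\gamma_1+\dots+\gamma_j)},$$
and the maximum is attained exactly for $k\le j\le k+r$.

**THEOREM 1.** *For all weights and all $X\ge2$ we have*
$$L(X)\asymp X^\sigma(\log X)^{r/2}.\tag{2.2}$$

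To describe the constants, put $\Gamma=\gamma_1+\dots+\gamma_k$ and
$$\kappa=\frac{k-1}2=\Gamma\sigma,\qquad \beta=\frac{\pi\kappa}2,\qquad \theta_j=\frac{\gamma_j}\Gamma,\qquad s_j=\kappa\theta_j=\gamma_j\sigma\qquad(j\le k).$$
Thus $0<s_j<\frac12$ and $\sum_{j\le k}(1-2s_j)=1$. For $\xi\in\mathbb R^k$ with nonzero coordinates let
$$\phi(\xi)=\prod_{j\le k}\Bigl(\frac{|\xi_j|}{\theta_j}\Bigr)^{\theta_j},\qquad a(\xi)=\frac1\pi\prod_{j\le k}\theta_j^{1/2-s_j}|\xi_j|^{s_j-1}.\tag{2.3}$$
For $\nu=(\nu_{k+1},\dots,\nu_d)\in\mathbb Z_*^{d-k}$ let
$$\lambda(\nu)=\prod_{j>k}|\nu_j|^{-\gamma_j/\Gamma}.$$
If $k=d$, there is a single, empty, vector $\nu$, and $\lambda(\nu)=1$.

Let $G$ be the additive group generated by the numbers $\lambda(\nu)$, with the discrete topology. Let $\chi_m$ $(m\in\mathbb Z^k)$ be independent Haar-distributed characters of $G$. For $x\in(0,1)^k$ and $y\in\mathbb T^{d-k}$ put
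$$Z(x,y)=\sum_{m,\nu}a(x+m)\lambda(\nu)^\kappa e(\nu\cdot y)\operatorname{Im}\bigl(e^{i\beta}\chi_m(\lambda(\nu))\bigr).\tag{2.4}$$

**THEOREM 2.** *If $r=0$, then (2.4) converges in mean, $X^{-\sigma}D_X$ converges in distribution to $Z$, and*
$$L(X)\sim C_0X^\sigma,\qquad C_0=\mathbb E\iint|Z(x,y)|\,dx\,dy\in(0,\infty).\tag{2.5}$$

When $r=1$, write $\lambda_\mu=\lambda(1,\mu)$ for $\mu\in\mathbb Z_*^{d-k-1}$. Define $A,B\ge0$ on $(0,1)^k$ and $\mathbb T^{d-k-1}$ by
$$A(x)^2=\sum_{m\in\mathbb Z^k}a(x+m)^2,\qquad B(z)^2=\sum_\lambda\lambda^{2\kappa}\Bigl|\sum_{\lambda_\mu=\lambda}e(\mu\cdot z)\Bigr|^2,$$
where $\lambda$ runs over the distinct values of $\lambda_\mu$. If $d=k+1$, then $B=1$.

**THEOREM 3.** *If $r=1$, then $X^{-\sigma}(\frac{2\sigma}k\log X)^{-1/2}D_X$ converges in distribution to $A(x)B(z)$ times an independent standard Gaussian variable, and*
$$L(X)\sim C_1X^\sigma\sqrt{\log X},\qquad C_1=2\sqrt{\frac{\sigma}{\pi k}}\int A(x)\,dx\int B(z)\,dz\in(0,\infty).\tag{2.6}$$

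**Remark 1.** For equal weights, and for all weights when $d=2$, we have $k=d$ and $r=0$. For example, if $\gamma=(1,1)$, then
$$L(X)\sim\frac{X^{1/4}}{\pi\sqrt2}\int_{(0,1)^2}\mathbb E\,\Bigl|\sum_{m\in\mathbb Z^2}\frac{\sin\vartheta_m}{|(x_1+m_1)(x_2+m_2)|^{3/4}}\Bigr|\,dx,$$
where the $\vartheta_m$ are independent and uniform on $[0,2\pi]$. The simplest case with a logarithm is $\gamma=(1,1,2)$. Here, in terms of the Hurwitz zeta-function,
$$L(X)\sim\frac{X^{1/4}\sqrt{\log X}}{2\pi^{3/2}}\Bigl(\int_0^1\sqrt{\zeta(\tfrac32,u)+\zeta(\tfrac32,1-u)}\,du\Bigr)^2 .$$

**Corollary 1.** *Let $\alpha>\sigma$, and let $\mathcal W$ be the class of functions*
$$f(t)=\sum_{n\in\mathbb Z_*^d}\widehat g(n)\prod_j|n_j|^{-\alpha\gamma_j}\,e(n\cdot t),\qquad\|g\|_\infty\le1 .$$
*Then, for all weights, $\sup_{f\in\mathcal W}\|f-S_Xf\|_\infty\sim X^{-\alpha}L(X)$.*

**Remark 2.** In view of [9] and [11], we claim no novelty for the power $X^\sigma$, or for the two-sided bound when $r=0$. Our contributions are the exact logarithmic factor for every $r$, and Theorems 2 and 3. For $r\ge2$, which requires $d\ge4$, we obtain the exact order but no asymptotic formula.

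**Remark 3.** The cross is often defined with $\max(1,|n_j|)$ in place of $|n_j|$. Its kernel is then the sum of the kernels (1.1) over all coordinate subspaces, and $D_X$ is recovered from it by a projection of norm at most $2^d$. Deleting a weight $\gamma_j$ does not increase $(\sigma,r)$ in the lexicographic order, and decreases it if $j\le k+r$. Hence (2.2) also holds with this definition, and so do (2.5) and (2.6) when $k+r=d$.

**Remark 4.** The main tool is Lemma 5, a truncated formula of Voronoï type with a weighted mean square bound for the remainder. The passage from such a formula to a limit law follows the scheme used by D.R. Heath-Brown [4] in the divisor problem. Estimating Lebesgue constants by Parseval's identity for differenced coefficients is classical; compare V.A. Yudin [14].

## 3. The necessary lemmas

Put $\rho(u)=\prod_{j\le k}|u_j|^{\theta_j}$ and
$$F_R(x)=R^{-\kappa}\sum_{n\in\mathbb Z_*^k,\ \rho(n)\le R}e(n\cdot x),$$
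so that $F_R=0$ for $0<R<1$. We use the norm
$$\|f\|_W^2=\int|f|^2W,\qquad W(x)=\prod_{j\le k}|\sin\pi x_j|^{1-s_1}.$$
The integral is taken over $x\in(0,1)^k$ and over any other torus variables on which $f$ depends. By Hölder's inequality there is a $p>1$ such that
$$\|f\|_1\le\|f\|_p\ll\|f\|_W.\tag{3.1}$$
In particular, a family bounded in $\|\cdot\|_W$ is uniformly integrable. Since $2s_j-2<-1<2s_j-1-s_1$, we also have
$$\sum_m\|a(\cdot+m)\|_W^2=\int_{\mathbb R^k}a^2W<\infty.\tag{3.2}$$

**LEMMA 1.** *Let $\Psi(x)=\sum c_m\phi(x+m)$ be a finite sum with real coefficients, not all zero. Then $\partial_1\Psi\ne0$ almost everywhere on $(0,1)^k$, and for every integrable $f$*
$$\int_{(0,1)^k}f(x)e(R\Psi(x))\,dx\to0\qquad(R\to\infty).$$

*Proof.* If $\alpha\notin\mathbb Z$, the functions $|u+n|^\alpha$ $(n\in\mathbb Z)$ are linearly independent on $(0,1)$. Indeed, each continues to the upper half-plane as a nonzero multiple of $(u+n)^\alpha$, whose only singularity on the real line is at $-n$.

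The functions $\partial_1\phi(x+m)$ are nonzero multiples of tensor products of such functions, so they too are independent. Thus $\partial_1\Psi$ is real analytic and not identically zero, and its zero set is null. Integration by parts proves the last assertion for $f\in C_c^\infty(\{\partial_1\Psi\ne0\})$, and these functions are dense in $L^1$. ∎

**LEMMA 2.** *Suppose that $g\in C^2$ and $|g''|\asymp1/R$ on an interval of length $O(R)$. Then the interval contains $O(\varepsilon R+R^{2/3})$ integers $n$ for which $g(n)$ is within $\varepsilon$ of an integer.*

This is van der Corput's classical estimate (see [7]). It follows from the second derivative test $\sum e(hg(n))\ll(hR)^{1/2}$ and the Erdős–Turán inequality with $h\le R^{1/3}$.

**LEMMA 3.** *Let $\Omega$ be real, smooth, even in each variable, and compactly supported away from the coordinate hyperplanes. Put*
$$I(\xi)=\int_{\rho(u)\le1}\Omega(u)e(u\cdot\xi)\,du.$$
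*Then $I(\xi)\ll_\Omega|\xi|^{-(k+1)/2}$. If $\xi$ is fixed and has nonzero coordinates, then as $R\to\infty$*
$$R^{(k+1)/2}I(R\xi)=\Omega(u(\xi))\,a(\xi)\sin(2\pi R\phi(\xi)+\beta)+o(1),\tag{3.3}$$
*where $u_j(\xi)=\theta_j\phi(\xi)/\xi_j$.*

*Proof.* The Hessian of $\log\rho$ is negative definite, so the surface $\rho=1$ has nonzero Gaussian curvature. The divergence theorem and stationary phase [6, §7.7] give the bound. They also show that the leading term comes from the points where $\xi$ is normal to the surface. These points are $\pm u(\xi)$.

To compute that term, assume by symmetry that all $\xi_j>0$. Put $\Lambda=R\phi(\xi)$ and substitute $u_j=u_j(\xi)e^{\tau+v_j}$ with $\sum\theta_jv_j=0$. The region becomes $\tau\le0$, and
$$Ru\cdot\xi=\Lambda e^\tau\Bigl(1+\tfrac12\sum\theta_jv_j^2+O(|v|^3)\Bigr),\qquad du=\prod_j(u_j\theta_j^{-1/2})\,d\tau\,dv.$$
Here $dv$ is the Euclidean measure on the hyperplane for the form $\sum\theta_jv_j^2$. The endpoint $\tau=0$ gives the factor $(2\pi i\Lambda)^{-1}$, and the stationary point $v=0$ gives $\Lambda^{-\kappa}e(\Lambda+\kappa/4)$. So $u(\xi)$ contributes
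$$\frac{\Omega(u(\xi))}{2\pi i}\,\phi(\xi)^\kappa\prod_j\frac{\theta_j^{1/2}}{\xi_j}\;e(\Lambda+\kappa/4)$$
to the left side of (3.3). The point $-u(\xi)$ contributes the complex conjugate. ∎

Fix $\omega\in C_c^\infty((\frac12,2))$ with $\omega\ge0$ and $\sum_{i\in\mathbb Z}\omega(2^{-i}u)=1$ for $u>0$. For $\mathbf i\in\mathbb Z^k$ put $\omega_{\mathbf i}(u)=\prod_j\omega(2^{-i_j}|u_j|)$.

**LEMMA 4.** *There is a $c>0$ such that, uniformly for $R\ge1$ and $\mathbf i\in\mathbb Z^k$,*
$$\Bigl\|\sum_{\rho(n)\le R}\omega_{\mathbf i}(n/R)e(n\cdot x)\Bigr\|_W\ll R^\kappa2^{-c|\mathbf i|}.\tag{3.4}$$

*Proof.* Suppose that a sequence $b(n)$ is supported on at most $S$ points, and that its mixed first differences satisfy
$$\Bigl(\prod_{j\in E}\Delta_j\Bigr)b\ll\prod_{j\in E}\delta_j\qquad\text{for all }E\subseteq\{1,\dots,k\},$$
where $0<\delta_j\le1$. The inequality
$$|\sin\pi u|^{1-s_1}\le\delta^{1-s_1}\bigl(1+\delta^{-2}|1-e(u)|^2\bigr)$$
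and Parseval's identity then give
$$\Bigl\|\sum b(n)e(n\cdot x)\Bigr\|_W^2\ll S\prod_j\delta_j^{1-s_1}.\tag{3.5}$$

Put $N_j=2^{i_j}R$. The sum in (3.4) vanishes unless every $N_j>\frac12$ and $\theta\cdot\mathbf i\le1$, so we assume these conditions. Let $t_0$ be the least power of two with $t_0\ge2\max N_j$. Take a smooth $\eta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Then $1_{[0,\infty)}=\sum_tg_t$, where $t=1,2,4,\dots,t_0$ and
$$g_1=\eta,\qquad g_t(v)=\eta(tv)-\eta(tv/2)\quad(1<t<t_0),\qquad g_{t_0}(v)=1_{v\ge0}-\eta(t_0v/2).$$

We apply (3.5) to
$$b(n)=\omega_{\mathbf i}(n/R)\,g_t\bigl(\log(R/\rho(n))\bigr).$$
For $t\ge2$ the function $g_t$ is supported in $[0,4/t]$. Fixing all coordinates except one with the largest $N_j$, we find that $S\ll t^{-1}\prod N_j$. This is trivially true for $t=1$ as well.

We may take $\delta_j=\min(1,t/N_j)$. For $t<t_0$ this follows by differentiating in the variables with $\delta_j<1$ and estimating the other differences trivially. For $t=t_0$ all $\delta_j$ equal $1$.

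Since $\sum(1-2s_j)=1$, the right side of (3.5) is
$$\ll\prod_jN_j^{2s_j}\Bigl(\frac{N_j}t\Bigr)^{1-2s_j}\delta_j^{1-s_1}\le\rho(N_1,\dots,N_k)^{2\kappa}\prod_j\min\Bigl(\frac{N_j}t,\frac t{N_j}\Bigr)^{c_0},$$
where $c_0=\min(s_1,1-2s_k)>0$. The last product is at most $(\min N_j/\max N_j)^{c_0}$, and it is also at most its first factor. We use the geometric mean of these two bounds, take square roots, and sum over $t$. The left side of (3.4) is then
$$\ll R^\kappa\,2^{\kappa\theta\cdot\mathbf i}\,2^{-c_0(\max i_j-\min i_j)/4}.$$
This suffices, because $\theta\cdot\mathbf i\le1$ and $|\mathbf i|\le|\theta\cdot\mathbf i|+\max i_j-\min i_j$. ∎

**LEMMA 5.** *We have $\sup_R\|F_R\|_W<\infty$. Moreover, if*
$$V_{R,M}(x)=\sum_{|m|\le M}a(x+m)\sin(2\pi R\phi(x+m)+\beta),$$
*then*
$$\lim_{M\to\infty}\limsup_{R\to\infty}\|F_R-V_{R,M}\|_W=0.\tag{3.6}$$

*Proof.* The first assertion follows by summing (3.4). For the second, put $\Omega=\sum_{|\mathbf i|\le K}\omega_{\mathbf i}$ and $f=\Omega\,1_{\rho\le1}$. By Lemma 4,
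$$\Bigl\|F_R-R^{-\kappa}\sum_nf(n/R)e(n\cdot x)\Bigr\|_W\ll2^{-cK/2}.\tag{3.7}$$

Let $\psi$ be a smooth even probability density supported in the unit ball. For $0<\varepsilon<1$ put
$$f^\sharp(u)=\int f\bigl((u-\varepsilon v)/R\bigr)\psi(v)\,dv.$$
For large $R$, the difference $f(n/R)-f^\sharp(n)$ vanishes unless all $|n_j|\asymp_KR$. It is $O(1)$ if $n$ is within $\varepsilon$ of the surface $\rho=R$, and $O_K(1/R)$ otherwise. When $n_3,\dots,n_k$ are fixed, the surface has the form $|u_1|=g(|u_2|)$ with $g''\asymp_K1/R$. Hence Lemma 2 gives
$$R^{-2\kappa}\sum_n|f(n/R)-f^\sharp(n)|^2\ll_K\varepsilon+R^{-1/3}.\tag{3.8}$$
As $W\le1$, this also bounds the squared $W$-norm of the corresponding trigonometric polynomial.

Poisson summation gives
$$R^{-\kappa}\sum_nf^\sharp(n)e(n\cdot x)=\sum_mR^{(k+1)/2}I(R(x+m))\,\widehat\psi(\varepsilon(x+m)).\tag{3.9}$$
By Lemma 3 the $m$th term is $\ll_K|x+m|^{-(k+1)/2}|\widehat\psi(\varepsilon(x+m))|$. These majorants have finite $W$-norms, since
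$$|\xi|^{-k-1}W(\xi)\ll|\xi|^{-1-ks_1}\qquad\text{and}\qquad ks_1\le\kappa<k-1.$$
Their norms are summable, because $\widehat\psi$ decays rapidly. By (3.3) and dominated convergence, (3.9) therefore differs by $o(1)$ in $W$-norm from
$$\sum_mb(x+m)a(x+m)\sin(2\pi R\phi(x+m)+\beta),\qquad b(\xi)=\Omega(u(\xi))\widehat\psi(\varepsilon\xi).$$

This series converges in $W$-norm uniformly in $R$. Expanding the square and using Lemma 1, we see that its squared distance from $V_{R,M}$ tends to
$$\tfrac12\sum_m\bigl\|\bigl(b(\cdot+m)-1_{|m|\le M}\bigr)a(\cdot+m)\bigr\|_W^2 .$$
Let $\varepsilon\to0$ and then $K\to\infty$. We have $|b|\le1$ and $b\to1$ almost everywhere. So (3.2), (3.7) and (3.8) yield
$$\limsup_{R\to\infty}\|F_R-V_{R,M}\|_W^2\le\tfrac12\sum_{|m|>M}\|a(\cdot+m)\|_W^2,$$
and (3.6) follows. ∎

**LEMMA 6.** *Fix an integer $\ell\ge1$, and let $U\ge2$. For positive integers $q_1,\dots,q_4\le U$ put*
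$$\Theta=q_1^{-1/\ell}+q_2^{-1/\ell}-q_3^{-1/\ell}-q_4^{-1/\ell}.$$
*Then either $\Theta=0$ or $|\Theta|\ge U^{-C}$, where $C=C(\ell)$. The number of quadruples with $\Theta=0$ and $\{q_1,q_2\}\ne\{q_3,q_4\}$ is $O_{\ell,\varepsilon}(U^{1+\varepsilon})$.*

*Proof.* The number $(q_1q_2q_3q_4)^{1/\ell}\Theta$ is an algebraic integer of degree at most $\ell^4$, and its conjugates have modulus at most $4U^3$. Taking its norm proves the first assertion.

Write $q_i=c_iu_i^\ell$ with $u_i$ maximal. By Besicovitch's theorem [3], the numbers $c^{-1/\ell}$ belonging to distinct $\ell$th-power-free integers $c$ are linearly independent over $\mathbb Q$. So in a quadruple counted by the lemma all the $c_i$ have a common value $c$, and
$$\frac1{u_1}+\frac1{u_2}=\frac1{u_3}+\frac1{u_4},\qquad\{u_1,u_2\}\ne\{u_3,u_4\},\qquad u_i\le U/c.$$
Heath-Brown [5] proved that Cayley's cubic surface $\sum_{i\le4}1/x_i=0$ has $O(H\log^6H)$ primitive integer points of height at most $H$ outside its lines. Allowing for a common factor, we get $O((U/c)^{1+\varepsilon})$ solutions for each $c$. Summation over $c$ completes the proof. ∎

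## 4. Proof of Theorem 1

From now on $R=X^{1/\Gamma}$ and $\ell=k-1$, so that $R^\kappa=X^\sigma$. Write $\widetilde D=X^{-\sigma}D_X$. Separating the last $d-k$ variables in (1.1), we have
$$\widetilde D(x,y)=\sum_\nu\lambda(\nu)^\kappa e(\nu\cdot y)F_{R\lambda(\nu)}(x).\tag{4.1}$$
In the product $\lambda(\nu)^{2\kappa}=\prod_{j>k}|\nu_j|^{-2\gamma_j\sigma}$, exactly $r$ of the numbers $2\gamma_j\sigma$ equal $1$, and the others exceed $1$. Parseval's identity in $y$ and Lemma 5 give
$$\|\widetilde D\|_W^2\ll\sum_{R\lambda(\nu)\ge1}\lambda(\nu)^{2\kappa}\ll(\log X)^r.\tag{4.2}$$
By (3.1), this proves the upper bound.

For the lower bound we may suppose that $X$ is large, since $L(X)\ge1$. Put $P=X^\delta$ with a small fixed $\delta>0$. Let $\mathcal N$ consist of those $\nu$ whose first $r$ coordinates lie in $[P,P^{3/2}]$ and whose other coordinates equal $1$. If $q(\nu)$ is the product of the coordinates, then on $\mathcal N$
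$$\lambda(\nu)=q(\nu)^{-1/\ell},\qquad\lambda(\nu)^\kappa=q(\nu)^{-1/2},$$
and $R\lambda(\nu)\to\infty$ uniformly. Fix a nonzero $w\in C_c^\infty((0,1)^k)$ with $w\ge0$, and set
$$Q(x,y)=w(x)\sum_{\nu\in\mathcal N}q(\nu)^{-1/2}e\bigl(\nu\cdot y+R\lambda(\nu)\phi(x)\bigr).$$
By Lemmas 1 and 5,
$$\int F_{R'}(x)w(x)e(-R'\phi(x))\,dx\to\frac{e^{i\beta}}{2i}\int w(x)a(x)\,dx\ne0\qquad(R'\to\infty).$$
Consequently
$$\Bigl|\iint\widetilde D\,\overline Q\Bigr|\gg\sum_{\nu\in\mathcal N}\frac1{q(\nu)}\gg(\log X)^r.\tag{4.3}$$

We next show that
$$\|Q\|_4^4\ll(\log X)^{2r}.\tag{4.4}$$
This is trivial if $r=0$. For $r\ge1$, write $q_i=q(\nu^{(i)})$ and let $\Theta$ be as in Lemma 6. Then
$$\|Q\|_4^4=\sum_{\nu^{(1)}+\nu^{(2)}=\nu^{(3)}+\nu^{(4)}}(q_1q_2q_3q_4)^{-1/2}\int w(x)^4e(R\Theta\phi(x))\,dx.$$
There are three cases.

**Case 1.** $\Theta\ne0$. By Lemma 6 and integration by parts in $x_1$, the integral is $\ll P^{O(1)}/R$, with an exponent independent of $\delta$. There are $P^{O(1)}$ terms, so their total is $O(1)$ if $\delta$ is small enough.

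**Case 2.** $\Theta=0$ and $\{q_1,q_2\}\ne\{q_3,q_4\}$. We have $P^r\le q_i\le P^{3r/2}$, and each value of $q$ arises from $O(P^\varepsilon)$ vectors. By Lemma 6 the contribution is $\ll P^{3r/2-2r+\varepsilon}\ll1$.

**Case 3.** $\{q_1,q_2\}=\{q_3,q_4\}$. By symmetry suppose that $q_1=q_3$ and $q_2=q_4$. Put $b=\nu^{(1)}-\nu^{(3)}$. The terms with $b=0$ contribute
$$\ll\Bigl(\sum_{\nu\in\mathcal N}q(\nu)^{-1}\Bigr)^2\ll(\log X)^{2r}.$$
If $b_j\ne0$ for some $j$, the equation $q(\nu^{(2)}+b)=q(\nu^{(2)})$ determines $\nu^{(2)}_j$ from the other coordinates of $\nu^{(2)}$. The sum of $1/q_2$ over its solutions is therefore $\ll P^{-1}(\log X)^{r-1}$. The sum of $1/q_1$ over pairs with $q_1=q_3$ is $\ll P^\varepsilon$, by the divisor bound. So the terms with $b\ne0$ contribute $O(1)$.

This proves (4.4). Since $W\gg1$ on the support of $w$, Hölder's inequality and (4.2)–(4.4) give
$$(\log X)^r\ll\|\widetilde D\|_1^{1/2}\|\widetilde D\|_W^{1/2}\|Q\|_4\ll\|\widetilde D\|_1^{1/2}(\log X)^{3r/4}.$$
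Thus $\|\widetilde D\|_1\gg(\log X)^{r/2}$, and Theorem 1 is proved. ∎

*Proof of Corollary 1.* Comparing Fourier coefficients shows that $f-S_Xf=g*E_X$, where
$$X^\alpha E_X=-D_X+\alpha\int_1^\infty D_{tX}\,t^{-\alpha-1}\,dt.$$
The supremum in the corollary equals $\|E_X\|_1$. By Theorem 1 the integral converges in $L^1$. If $T$ is large, its part with $t>T$ has norm at most an arbitrarily small multiple of $L(X)$, uniformly in $X$.

For fixed $T$, the part with $t\le T$ has squared $W$-norm
$$X^{2\sigma}\sum_\nu\lambda(\nu)^{2\kappa}\Bigl\|\int_1^TF_{R\lambda(\nu)t^{1/\Gamma}}\;t^{\sigma-\alpha-1}\,dt\Bigr\|_W^2 .$$
The inner norm is bounded, and it vanishes if $R\lambda(\nu)<T^{-1/\Gamma}$. It tends to zero as $R\lambda(\nu)\to\infty$, by Lemma 5, the Riemann–Lebesgue lemma in $t$, and dominated convergence in $x$.

For fixed $R_0$, the sum of $\lambda(\nu)^{2\kappa}$ over $T^{-1/\Gamma}\le R\lambda(\nu)\le R_0$ is $o(1)$ if $r=0$, and $O((\log X)^{r-1})$ otherwise. The displayed expression is therefore $o(L(X)^2)$, and (3.1) finishes the proof. ∎

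## 5. Proof of Theorem 2

Here $\sum_\nu\lambda(\nu)^{2\kappa}<\infty$. The terms of (2.4) are orthogonal with respect to $W(x)\,dx\,dy\,d\mathbb P$. For different $\nu$ this follows by integrating in $y$. For different $m$ it follows because the random factors are independent and have mean zero. By (3.2) the series converges in this $L^2$ space to a nonzero limit.

Let $Z_M$ be the partial sum over $|m|,|\nu|\le M$. Then (3.1) gives $\mathbb E\|Z-Z_M\|_1\to0$ and $0<C_0<\infty$. Put
$$T_M(x,y)=\sum_{|\nu|\le M}\lambda(\nu)^\kappa e(\nu\cdot y)V_{R\lambda(\nu),M}(x).$$
By (4.1), Parseval's identity, Lemma 5 and (3.1),
$$\lim_{M\to\infty}\limsup_{X\to\infty}\|\widetilde D-T_M\|_1=0.\tag{5.1}$$

Fix $M$. The function $T_M$ is obtained from $Z_M$ by replacing each $\chi_m$ with the character
$$\chi_m^{R,x}(g)=e\bigl(Rg\phi(x+m)\bigr)\qquad(g\in G).$$
A nontrivial character of the compact group $\prod_{|m|\le M}\widehat G$ is given by elements $g_m\in G$, not all zero. Its value at $(\chi_m^{R,x})_m$ is
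$$e\Bigl(R\sum_mg_m\phi(x+m)\Bigr).$$
By Lemma 1, the integral of this against any integrable function of $(x,y)$ tends to zero. Weyl's criterion shows that $(x,y,(\chi_m^{R,x})_m)$ converges in distribution to the product of Lebesgue and Haar measures.

The function $Z_M$ is continuous in all its arguments when $x\in(0,1)^k$. Hence $T_M\to Z_M$ in distribution. Also
$$|T_M|\ll_M\sum_{|m|\le M}a(x+m),$$
and the right side is integrable. Therefore $\|T_M\|_1\to\mathbb E\|Z_M\|_1$. Letting $M\to\infty$ and using (5.1), we obtain Theorem 2. ∎

## 6. Proof of Theorem 3

Now the variables are $x\in(0,1)^k$, $y\in\mathbb T$ and $z\in\mathbb T^{d-k-1}$. In (4.1) we have $\nu=(\pm n,\mu)$ and $\lambda(\nu)=n^{-1/\ell}\lambda_\mu$, and only $1\le n\le R^\ell$ contribute. Put
$$N=R^{\ell/k}=X^{2\sigma/k},\qquad\mathcal L=\log N.$$

**Truncation.** Define the real-valued functions
$$c_n(x,z)=\sum_{|\mu|\le M}\lambda_\mu^\kappa e(\mu\cdot z)V_{Rn^{-1/\ell}\lambda_\mu,M}(x),\qquad T_M=\frac2{\sqrt{\mathcal L}}\sum_{n\le R^\ell}\frac{c_n}{\sqrt n}\cos2\pi ny.$$
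Parseval's identity and Lemma 5 give
$$\|T_M\|_W\ll_M1,\qquad\lim_{M\to\infty}\limsup_{X\to\infty}\|\mathcal L^{-1/2}\widetilde D-T_M\|_W=0.\tag{6.1}$$
Here (3.6) is used for $n\le R^\ell/\mathcal L$. The remaining $n$ have $\sum1/n\ll\log\mathcal L$ and are negligible.

Define $A_M$ and $B_M$ like $A$ and $B$, but with $|m|,|\mu|\le M$. By (3.2) and the convergence of $\sum\lambda_\mu^{2\kappa}$, we have $A_MB_M\to AB$ in $W$-norm.

Fix $M$ and $z$. Collecting equal phases, write
$$c_n=\sum_\iota b_\iota(x)\,e\bigl(Rn^{-1/\ell}\phi_\iota(x)\bigr),$$
where $\phi_\iota$ runs over the finitely many distinct functions $\pm\lambda_\mu\phi(x+m)$. Then
$$v(x):=\sum_\iota|b_\iota(x)|^2=\tfrac12A_M(x)^2B_M(z)^2.$$
By Lemma 1, all the derivatives $\partial_1\phi_\iota$ and $\partial_1(\phi_\iota-\phi_{\iota'})$, $\iota\ne\iota'$, are nonzero on an open set of full measure. Let $w$ be smooth and compactly supported in that set, with $0\le w\le1$. We shall prove that, for every real $u$,
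$$\iint w(x)e^{iuT_M}\,dy\,dx\to\int w(x)e^{-u^2v(x)}\,dx.\tag{6.2}$$
Until (6.2) is proved, $x$ lies in the support of $w$, and constants may depend on $M,w,u$. In particular, the $b_\iota$ are bounded.

**The terms with $n>N$.** Let $T'$ be their contribution to $T_M$. The first difference of $n^{-1/2}c_n$ is
$$\ll n^{-1/2}\bigl(n^{-1}+(N/n)^{k/\ell}\bigr).$$
Parseval's identity therefore gives $\int|1-e(y)|^2|T'|^2\,dy\ll1/\mathcal L$. So $T'\to0$ in measure, and it may be omitted from (6.2).

**Division into blocks.** Fix a large integer $J$. For $1\le j\le J$ put
$$I_j=\bigl(\mathcal L^2N^{(j-1)/J},\ \mathcal L^{-2}N^{j/J}\bigr],\qquad g_j=\frac2{\sqrt{\mathcal L}}\sum_{n\in I_j}\frac{c_n}{\sqrt n}\cos2\pi ny.$$
The integers $n\le N$ outside these intervals have $\sum1/n\ll J\log\mathcal L$. Hence $T_M$ may be replaced in (6.2) by $g_1+\dots+g_J$. Below, implied constants do not depend on $J$, and $o(1)$ refers to $X\to\infty$ with $J$ fixed.

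Fix $j$ and put $Y=N^{(j-1)/J}$. Let $\Pi$ be the projection onto the frequencies $|h|\le Y$ in the variable $y$. We claim that
$$\iint w\,g_j^4\ll J^{-2}+o(1),\qquad\iint w\,\Bigl|\Pi(g_j^2)-\frac{2v}J\Bigr|^2=o(1).\tag{6.3}$$

To see this, put
$$G_\iota=\sum_{n\in I_j}n^{-1/2}e\bigl(ny+Rn^{-1/\ell}\phi_\iota(x)\bigr),\qquad H=\sum_\iota b_\iota G_\iota.$$
Then $g_j=(H+\overline H)/\sqrt{\mathcal L}$ and $\Pi(g_j^2)=2\Pi(|H|^2)/\mathcal L$. Let $C_{\iota\iota'}(h)$ be the $h$th Fourier coefficient in $y$ of $G_\iota\overline{G_{\iota'}}$. By symmetry it is enough to consider $h\ge0$. We have
$$\int w\,|C_{\iota\iota'}(h)|^2\,dx=\sum_{n,n'}\frac{\int w\,e\bigl(R(\alpha\phi_\iota-\alpha'\phi_{\iota'})\bigr)\,dx}{\sqrt{nn'(n+h)(n'+h)}},\tag{6.4}$$
where $n,n',n+h,n'+h\in I_j$ and
$$\alpha=(n+h)^{-1/\ell}-(n'+h)^{-1/\ell},\qquad\alpha'=n^{-1/\ell}-n'^{-1/\ell}.$$
In the off-diagonal terms we may suppose that $n'=n+p$ with $p\ge1$. Put $N'=N/\mathcal L^2$, and note that $N'^{\,1+1/\ell}\le R/\mathcal L^2$.

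**Case 1.** $\iota=\iota'$. First,
$$C_{\iota\iota}(0)=\sum_{n\in I_j}\frac1n=\Bigl(\frac1J+o(1)\Bigr)\mathcal L.$$
For $h\ge1$, write $\alpha'-\alpha$ as a double integral of the second derivative of $t^{-1/\ell}$. This gives
$$\alpha'-\alpha\gg\frac{\min(h,n)\min(p,n)}{n^{2+1/\ell}}\ge\frac{hp\,n^{-1/\ell}}{(n+h)(n+p)}.$$
Integration by parts in $x_1$ bounds the integral in (6.4) by $O(1/(R(\alpha'-\alpha)))$. The off-diagonal terms, summed over all $h\ge1$, are thus
$$\ll\sum_{n,h,p\le N'}\frac{n^{1/\ell-1/2}N'^{\,1/2}}{Rhp}\ll\frac{N'^{\,1+1/\ell}\mathcal L^2}R\ll1.$$
The diagonal terms are $\ll\sum_n1/(n(n+h))$. Their sum over all $h\ge1$ is $O(\mathcal L^2/J^2)$, and their sum over $1\le h\le Y$ is $O(\mathcal L^{-2})$.

In particular $\iint w|G_\iota|^4\ll\mathcal L^2/J^2+1$. This proves the first estimate in (6.3).

**Case 2.** $\iota\ne\iota'$ and $0\le h\le Y$. Since $n>\mathcal L^2Y$, we have $\alpha/\alpha'=1+O(\mathcal L^{-2})$. Thus the first $x_1$-derivative of $\alpha\phi_\iota-\alpha'\phi_{\iota'}$ has modulus $\asymp\alpha'$, and the second is $O(\alpha')$. The integral in (6.4) is therefore
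$$\ll\frac1{R\alpha'}\ll\frac{N'^{\,1+1/\ell}}{Rp}\le\frac1{\mathcal L^2p}.$$
Including the diagonal, (6.4) is $\ll\sum_{n>\mathcal L^2Y}n^{-2}$. Its sum over $0\le h\le Y$ is $O(\mathcal L^{-2})$.

The two cases show that $\Pi(|H|^2)-v\sum_{n\in I_j}1/n$ is bounded in $L^2(w\,dx\,dy)$. This proves the second estimate in (6.3).

**The characteristic function.** We now use Lindeberg's method on the separated blocks; compare the central limit theorem of Salem and Zygmund [12]. The oscillating part of $g_j^2$ is removed by placing a derivative on the slowly varying factor. Ivić and Zhai [8, §5] use this device for the weight $|\zeta(\frac12+it)|^2$.

Put
$$E_j=\exp\bigl(iu(g_1+\dots+g_j)\bigr),\qquad\Phi_j(x)=\int E_j\,dy,\qquad E_0=1.$$
The blocks preceding $g_j$ have frequencies at most $Y/\mathcal L^2$. Hence
$$\|(1-\Pi)E_{j-1}\|_{L^2(dy)}\le Y^{-1}\|\partial_yE_{j-1}\|_{L^2(dy)}\ll\mathcal L^{-2}.$$
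Since $\Pi g_j=0$, this bound, (6.3) and the Cauchy–Schwarz inequality show that both
$$\int E_{j-1}\,g_j\,dy\qquad\text{and}\qquad\int E_{j-1}\Bigl(g_j^2-\frac{2v}J\Bigr)dy$$
tend to zero in $L^1(w\,dx)$. Insert the expansion
$$e^{iug_j}=1+iug_j-\tfrac12u^2g_j^2+O(|g_j|^3)$$
and bound the third moment by (6.3). We obtain
$$\int w\,\Bigl|\Phi_j-\Bigl(1-\frac{u^2v}J\Bigr)\Phi_{j-1}\Bigr|\,dx\ll J^{-3/2}+o(1).$$
For large $J$ we have $0\le1-u^2v/J\le1$ on the support of $w$. Iteration then gives
$$\int w\,\bigl|\Phi_J-(1-u^2v/J)^J\bigr|\,dx\ll J^{-1/2}+o(1).$$
Letting $X\to\infty$ and then $J\to\infty$ proves (6.2).

**Conclusion.** Let $w$ tend to $1$ in $L^1$ in (6.2), and integrate over $z$. It follows that $T_M$ converges in distribution to $A_M(x)B_M(z)$ times an independent standard Gaussian variable. By (6.1) and (3.1), the functions $T_M$ are uniformly integrable as $X$ varies. Therefore
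$$\|T_M\|_1\to\sqrt{\frac2\pi}\int A_M\,dx\int B_M\,dz.$$
Finally let $M\to\infty$, using (6.1). Since $\mathcal L=(2\sigma/k)\log X$, we obtain the stated limit law and (2.6). This proves Theorem 3. ∎
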